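\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathcal K}
\newcommand{\Al}{\mathcal A}
\newcommand{\df}{\operatorname{def}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Rigid closures of 2-complexes]{Rigid closures of 2-complexes and a deficiency obstruction to the generalized Andrews--Curtis conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
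We prove that the universal pairing on the bordism category of 2-dimensional CW-complexes is nondegenerate. This answers a question of Khovanov, Krushkal and Nicholson, and shows that the generalized Andrews--Curtis conjecture is equivalent to its relative version over graphs. We then derive from the conjecture a consequence that involves only groups. We construct two simple homotopy equivalent 2-complexes and prove that either they are a counterexample, or some member of an explicit sequence of virtually free groups has deficiency one. We do not decide between these alternatives.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{generalized Andrews--Curtis conjecture} predicts that simple homotopy equivalent finite 2-complexes are 2-equivalent \cite{AC65,HMS93}. We use the terminology of \cite{Qu95,Bo23}, in which a 2-deformation is what \cite{HMS93,KKN} call a 3-deformation. The conjecture is widely expected to fail, but no invariant of 2-equivalence is known to be finer than simple homotopy type. Quinn \cite{Qu95} proposed looking for one among the TQFTs on a bordism category $2\mathrm{CW}$ of 2-complexes. Bobtcheva \cite{Bo23} identified this category with a category of relative group presentations, and showed that it is freely generated by a unimodular cocommutative Hopf algebra.

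This approach raises a basic question. The conjecture concerns closed complexes, while the category records complexes relative to a boundary graph. How much is lost by closing up? Let $\K_n$ be the set of 2-equivalence classes of 2-complexes relative to a wedge of $n$ circles. Gluing along the circles and then forgetting them defines the \emph{universal pairing}
\[
\la\ ,\ \ra:\K_n\times\K_n\to\K_0 ,
\]
which we extend bilinearly over a commutative ring $\Bbbk$. Khovanov, Krushkal and Nicholson found nonzero vectors $x$ with $\la x,x\ra=0$. They left open whether a nonzero vector can pair trivially with everything \cite[Section 3]{KKN}; the analogous problem for 4-manifolds is \cite[Problem 2]{FKNSWW}. Our first result is that this never happens.

\begin{maintheorem}\label{A}
Given finitely many distinct elements $P_1,\dots,P_N\in\K_n$, there is $Q\in\K_n$ such that the closed complexes $\la P_1,Q\ra,\dots,\la P_N,Q\ra$ are pairwise not 2-equivalent. In particular, the universal pairing on $\Bbbk\K_n$ is nondegenerate for every $n$.
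\end{maintheorem}

Thus closed complexes separate the morphisms of $2\mathrm{CW}$, and a counterexample to the conjecture relative to a graph would give an absolute one. The proof attaches a piece which destroys all symmetries of the boundary, and which can be cancelled by a further gluing. This strategy is modelled on the way Akbulut and Ruberman turn relatively exotic 4-manifolds into absolutely exotic ones \cite{AR16}.

We use Theorem \ref{A} to obtain a new kind of obstruction. Write $\df\pi$ for the \emph{deficiency} of a group $\pi$, the maximum over its finite presentations of the number of generators minus the number of relators. Consider the virtually free groups
\[
G=\la p,t\mid p^6,\ [p^2,tp^3t^{-1}]\ra,\qquad V=\Z/2\times\Z/2,\qquad
\Gamma_j=G^{*(j+1)}*V^{*j}\quad(j\ge0),
\]
where $G^{*k}$ is the free product of $k$ copies of $G$. Both $G$ and $G*V$ have balanced presentations, so $\df\Gamma_j\ge0$. Homology gives $\df\Gamma_j\le1$.

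\begin{maintheorem}\label{B}
There are explicit simple homotopy equivalent finite 2-complexes $K_0$ and $K_1$ with the following property: if they are 2-equivalent, then $\df\Gamma_j=1$ for some $j$. Hence the generalized Andrews--Curtis conjecture is false if $\df\Gamma_j=0$ for all $j$.
\end{maintheorem}

The hypothesis of the last sentence mentions neither deformations nor simple homotopy. So the conjecture can be refuted by a lower bound on Euler characteristics of 2-complexes, although the Euler characteristic is a homotopy invariant. We know of no earlier reduction of this type.

The group $G$ comes from the recent negative solution of Wall's D(2) problem \cite{OAI}. Bartholdi, Bridson, Mikhailov and Nicholson \cite{BBMN} showed that the presentation above has a cyclic relation module, and deduced from the obstruction of \cite{OAI} that $\df G=0$. This is the case $j=0$. Related examples are due to Ivanov \cite{Iv26}, and similar free products were proposed as relation gaps by Bridson and Tweedale \cite{BT07}. None of these results is used in our proofs. We have not been able to show that $\df\Gamma_j=0$ for $j\ge1$, and so \emph{we do not disprove the conjecture}. The equality is not a formality, since deficiency is not additive under free products \cite{HLM85}.

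The idea behind Theorem \ref{B} is as follows. Following \cite{HLM85}, one relator can complete presentations of $G$ and of $V$ at the same time, by equating an element on one side with a conjugate of an element on the other. The presentation complex of $G$ has a 2-sphere as a homotopy wedge summand, and this lets us change the conjugator from $1$ to a free generator $s$ without changing the simple homotopy type. In the infinite cyclic cover, the relator then joins the $i$-th copy of $G$ either to the $i$-th or to the $(i+1)$-st copy of $V$. A 2-deformation has bounded reach, so it can be performed on only part of the cover. This leaves one copy of $G$ without a partner and saves a relator. The argument is a nonabelian version of the cutting construction of Bass, Heller and Swan \cite{BHS64}.

\smallskip
\emph{Organization.} Section \ref{prelim} fixes the language of relative presentations. Theorem \ref{A} is proved in Section \ref{rigid}. In Section \ref{example} we construct the simple homotopy equivalence, and in Section \ref{cut} we prove Theorem \ref{B}.

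\section{Preliminaries on relative presentations}\label{prelim}

\begin{definition}
A \emph{relative presentation} $P=\la A;B\mid R\ra$ consists of disjoint finite sets $A$ and $B$ of \emph{external} and \emph{internal} generators, and a finite unordered family $R$ of elements of the free group $F(A\sqcup B)$. Two relative presentations with external generators $A$ are \emph{AC-equivalent}, written $P\sim P'$, if they are related by the following moves:
\begin{itemize}
\item[(q)] replace a relator by its inverse, by a conjugate, or by its product with another relator;
\item[(e)] add a new internal generator $b$ and a relator $bw$, where $w$ is a word in the old generators, or do the reverse.
\end{itemize}
We call $P$ \emph{closed} if $A=\varnothing$. We write $\pi(P)$ for the group $\la A\sqcup B\mid R\ra$.
\end{definition}

By \cite[Section 2]{Bo23} (see \cite[Chapter I, Theorem 2.4]{HMS93} for the closed case), $\K_n$ is the set of AC-equivalence classes with a fixed ordered set $A$ of $n$ external generators. The following operations are compositions of the moves above \cite[Proposition 2.3]{Bo23}:
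\begin{itemize}
\item multiplying a relator by a consequence of the other relators;
\item applying a Nielsen transformation to the internal generators;
\item eliminating an internal generator $b$ by means of a relator $bw^{-1}$, where $w$ does not involve $b$.
\end{itemize}

Let $|P|$ be the closed presentation obtained by declaring all generators internal. For $P=\la A;B\mid R\ra$ and $Q=\la A;B'\mid R'\ra$ put
\[
P\cdot Q=\la A;B\sqcup B'\mid R\sqcup R'\ra,\qquad \la P,Q\ra=|P\cdot Q| .
\]
A sequence of moves from $P$ to $P'$ induces an isomorphism $\pi(P)\to\pi(P')$, each move acting as the identity on the generators that it does not add or delete.

\begin{lemma}\label{marking}
Let $P$ and $P'$ have external generators $A$. Suppose that a sequence of moves from $|P|$ to $|P'|$ induces an isomorphism $\theta$, and that there is $h\in\pi(P')$ with $\theta(a)=hah^{-1}$ for all $a\in A$. Then $P\sim P'$.
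\end{lemma}

\begin{proof}
Let $A^*$ be a new copy of $A$. For a closed presentation $C$ and words $\mathbf w=(w_a)_{a\in A}$ in its generators, let $C[\mathbf w]$ be obtained from $C$ by adding the external generators $A^*$ and the relators $a^*w_a^{-1}$. Its AC-equivalence class depends only on the elements of $\pi(C)$ represented by the $w_a$. Eliminating the generators in $A$ shows that $|P|[A]\sim P$, once $A^*$ is identified with $A$. The same holds for $P'$.

Any move on $C$ can also be performed on $C[\mathbf w]$, provided that before deleting a generator we rewrite the $w_a$ without it. Hence $|P|[A]\sim|P'|[hAh^{-1}]$. Conjugating all the internal generators by $h^{-1}$ is a composition of Nielsen transformations. It replaces each relator of $|P'|$ by a conjugate and takes $hah^{-1}$ to $a$. Therefore $|P'|[hAh^{-1}]\sim|P'|[A]$.
\end{proof}

\section{Nondegeneracy of the universal pairing}\label{rigid}

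\subsection{The closing presentation}
Fix $A$ and three new letters $g_1,g_2,g_3$. Let $\mathcal Y$ be the ordered list of the words
\[
g_1,\quad g_2,\quad g_3,\qquad ag_1a^{-1},\quad ag_2a^{-1}\quad(a\in A).
\]
Let $c_1,\dots,c_L$ be the list of all $y\in\mathcal Y$ and all products $yy'$ with $y<y'$. Given distinct primes $m_1,\dots,m_L$, put
\begin{equation}\label{marker}
Q=\big\la A;\ g_1,g_2,g_3,w_1,\dots,w_L\ \big|\ c_kw_k^{m_k}c_k^{-1}w_k^{-m_k-1},\ 1\le k\le L\big\ra .
\end{equation}

For a presentation $P$ with external generators $A$, set
\[
U=\pi(P)*F(g_1,g_2,g_3),\qquad \Gamma=\pi(P\cdot Q).
\]
Let $H$ be the abelianization of $U$ modulo torsion. Each $w_k$ dies in the abelianization of $\Gamma$, so $H$ is also the abelianization of $\Gamma$ modulo torsion. Denote the image of $\gamma\in\Gamma$ in $H$ by $\bar\gamma$. Note that $\bar c_k\neq1$ for every $k$.

The group $\Gamma$ is obtained from $U$ by amalgamating the Baumslag--Solitar groups
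\[
S_k=\la c_k,w_k\mid c_kw_k^{m_k}c_k^{-1}=w_k^{m_k+1}\ra
\]
along the infinite cyclic groups $\la c_k\ra$. It therefore acts without inversions on a tree whose vertex stabilizers are the conjugates of $U$ and of the $S_k$. The edges at a vertex of type $S_k$ have stabilizers conjugate to $\la c_k\ra$. In particular, \emph{every edge stabilizer injects into $H$}. Killing the $w_k$ defines a retraction $\Gamma\to U$.

Let $\Lambda=\Q[H]$, and let $\Al(\Gamma)=\Lambda\otimes_{\Z\Gamma}I_\Gamma$ be the Alexander module, where $I_\Gamma$ is the augmentation ideal. Put $d\gamma=1\otimes(\gamma-1)$, so that $d(\gamma\gamma')=d\gamma+\bar\gamma\,d\gamma'$. Define $\Al(U)$ in the same way. These modules are presented by the Fox matrices. The $k$-th relator in \eqref{marker} has derivative $(m_k\bar c_k-m_k-1)\,dw_k$, so
\begin{equation}\label{alex}
\Al(\Gamma)=\Al(U)\oplus\bigoplus_{k=1}^L\Lambda/(m_k\bar c_k-m_k-1).
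\end{equation}
Here $d(U)\subset\Al(U)$, and $dw_k$ generates the $k$-th cyclic summand. This summand is nonzero because $\bar c_k\ne1$.

\begin{definition}
A prime $m$ is \emph{admissible} for $P$ if, for every $h\in H$, multiplication by $mh-m-1$ is injective on $\Al(U)$.
\end{definition}

The group $U$ does not depend on the $m_k$, so this definition is not circular.

\begin{lemma}\label{admissible}
All but finitely many primes are admissible for $P$.
\end{lemma}

\begin{proof}
The module $\Al(U)$ is finitely generated over the Noetherian ring $\Lambda$. Its zero divisors thus form the union of finitely many prime ideals $\mathfrak p$. For each of these, the elements of $H$ that are congruent modulo $\mathfrak p$ to a rational number form a subgroup of $H$. Those rational numbers therefore form a finitely generated subgroup of $\Q^*$. Such a subgroup contains $(m+1)/m$ for only finitely many primes $m$.
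\end{proof}

\subsection{Rigidity}
We need one fact about normal forms in free products.

\begin{lemma}\label{cosets}
Let $g,g'$ be two distinct letters among $g_1,g_2,g_3$, and let $a\in\pi(P)$ and $h\in U$. If $g\cdot hg'h^{-1}$ is conjugate in $U$ to $g\cdot ag'a^{-1}$, then $h\in\la g\ra\, a\,\la g'\ra$.
\end{lemma}

\begin{proof}
Regard $U$ as $\pi(P)*\la g_1\ra*\la g_2\ra*\la g_3\ra$. Write $h=g^ih_0g'^{\,j}$, where the normal form of $h_0$ neither begins in $\la g\ra$ nor ends in $\la g'\ra$. Then $gh_0g'h_0^{-1}$ and $gag'a^{-1}$ are conjugate and cyclically reduced. By the conjugacy theorem for free products \cite[Chapter IV, Theorem 1.4]{LS77}, they are cyclic permutations of each other. Hence $h_0$ has the same syllable length as $a$, which is $0$ or $1$. Aligning the only syllable in $\la g\ra$ gives $h_0=a$.
\end{proof}

Let $P'$ be a second presentation with external generators $A$. We write $U'$, $\Gamma'$ and $H'$ for its groups.

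\begin{proposition}\label{rigidity}
Suppose that $m_1,\dots,m_L$ are admissible for $P'$. Then every isomorphism $\theta:\Gamma\to\Gamma'$, after composition with an inner automorphism, sends each generator in $A\cup\{g_1,g_2,g_3\}$ to the generator of the same name.
\end{proposition}

\begin{proof}
We let $\Gamma$ act through $\theta$ on the tree of $\Gamma'$.

\smallskip
\emph{Step 1: $\theta(S_k)$ fixes a vertex.} The elements $w_k^{m_k}$ and $w_k^{m_k+1}$ are conjugate, so $\theta(w_k)$ has translation length zero and fixes a vertex. It has infinite order and trivial image in $H'$, so no nontrivial power of it fixes an edge. All these powers thus have the same unique fixed vertex. Since $\theta(c_k)$ conjugates one of them to another, it fixes that vertex too.

\smallskip
\emph{Step 2: this vertex has type $S_k$, and $\overline{\theta(c_k)}=\bar c_k$.} After conjugating, we may assume that $\theta(S_k)$ lies in $U'$ or in some $S_j$. By naturality of the Alexander module, $d\theta(w_k)$ is nonzero and is annihilated by
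\[
m_k\,\overline{\theta(c_k)}-m_k-1 .
\]
Admissibility rules out $\theta(S_k)\subset U'$. So $\theta(S_k)\subset S_j$, and $\overline{\theta(c_k)}=\bar c_j^{\,e}$ for some integer $e$.

The element $\theta(w_k)$ has trivial image in $H'$, so it lies in the normal closure of $w_j$ in $S_j$. Hence $d\theta(w_k)$ lies in the $j$-th cyclic summand of \eqref{alex}. On this summand $\bar c_j$ acts as the scalar $(m_j+1)/m_j$. It follows that
\[
\Big(\frac{m_j+1}{m_j}\Big)^{e}=\frac{m_k+1}{m_k},
\]
which forces $j=k$ and $e=1$.

\smallskip
\emph{Step 3: after conjugation, each $\theta(c_k)$ lies in $U'$ and is conjugate to $c_k$ in $U'$.} Let $W\subset\Gamma$ be the subgroup generated by $\mathcal Y$. By Step 1, these generators and their pairwise products have fixed points. By Serre's lemma \cite[Chapter I, \S6.5]{Se80}, $\theta(W)$ fixes a vertex $u$. By Step 2, the image of $\theta(W)$ in $H'$ contains $\bar g_1$ and $\bar g_2$, so it is not cyclic. Therefore $u$ has type $U'$, and after conjugating we have $\theta(W)\subset U'$.

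Now $\theta(c_k)$ fixes both $u$ and a vertex of type $S_k$. So it fixes an edge at the latter, and is conjugate in $\Gamma'$ to a power of $c_k$. The exponent is $1$ by Step 2. Applying the retraction $\Gamma'\to U'$ shows that the conjugator can be chosen in $U'$.

\smallskip
\emph{Step 4: conclusion.} Conjugating in $U'$, we arrange that $\theta(g_1)=g_1$. Apply Lemma \ref{cosets} to the word $g_1g_2$. After a further conjugation by a power of $g_1$, we also have $\theta(g_2)=g_2$.

Write $\theta(g_3)=hg_3h^{-1}$ with $h\in U'$. The lemma, applied to $g_1g_3$ and $g_2g_3$, gives
\[
h\in\la g_1\ra\la g_3\ra\cap\la g_2\ra\la g_3\ra=\la g_3\ra .
\]
So $\theta(g_3)=g_3$. Next let $a\in A$, and write $\theta(ag_1a^{-1})=hg_1h^{-1}$. The products of $ag_1a^{-1}$ with $g_2$ and with $g_3$ give
\[
h\in\la g_2\ra a\la g_1\ra\cap\la g_3\ra a\la g_1\ra=a\la g_1\ra .
\]
So $\theta(ag_1a^{-1})=ag_1a^{-1}$, and in the same way $\theta(ag_2a^{-1})=ag_2a^{-1}$.

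Thus $a^{-1}\theta(a)$ commutes with $g_1$ and $g_2$. The group $\la g_1,g_2\ra$ is not cyclic, so it fixes exactly one vertex, and its centralizer lies in $U'$. That centralizer is trivial in the free product $U'$. Hence $\theta(a)=a$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Represent the given classes by relative presentations. By Lemma \ref{admissible}, we may choose $m_1,\dots,m_L$ admissible for all of them. Let $Q$ be as in \eqref{marker}, and suppose that $\la P_i,Q\ra\sim\la P_j,Q\ra$.

By Proposition \ref{rigidity} and Lemma \ref{marking}, the presentations $P_i\cdot Q$ and $P_j\cdot Q$ are AC-equivalent with $A\cup\{g_1,g_2,g_3\}$ as external generators. They remain equivalent when we add the three relators $g_1,g_2,g_3$ to both and make these generators internal again.

Every $c_k$ is a consequence of the three new relators. So the $k$-th relator of $Q$ can be replaced by $w_k$. Deleting the $w_k$ and $g_1,g_2,g_3$, together with their relators, leaves $P_i\sim P_j$. Hence $i=j$.

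For the last assertion, apply this to the support of a nonzero $x\in\Bbbk\K_n$. No two terms of $\la x,Q\ra$ coincide, so $\la x,Q\ra\neq0$. \qed

\begin{corollary}\label{relative}
If the generalized Andrews--Curtis conjecture holds, then any two 2-complexes that are simple homotopy equivalent relative to a common wedge of circles are 2-equivalent relative to it.
\end{corollary}

\begin{proof}
A simple homotopy equivalence that is the identity on the circles extends, by the identity of $Q$, to a simple homotopy equivalence of the closures. Now apply Theorem \ref{A}.
\end{proof}

\section{Two simple homotopy equivalent presentations}\label{example}

From now on $A=\{p,q,t,x,y,s\}$. Put
\[
h_1=p^4q^{-2},\qquad h_2=tp^3t^{-1}q^{-3},\qquad \rho_1=xyxy^{-1},\qquad\rho_2=yxyx^{-1}.
\]
The group $\la x,y\mid\rho_1,\rho_2\ra$ is the quaternion group of order $8$. In it $x^4=1$, and its quotient by $x^2$ is $V$.

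In $\la p,q,t\mid h_1,h_2,p^6\ra$ we have $q^6=1$ and $q=tp^3t^{-1}p^{-4}$. Eliminating $q$ shows that this group is $G$. It is obtained from $\la p\ra*_{\Z/3}\la q\ra$, an amalgam of two cyclic groups of order $6$, by an HNN extension over $\Z/2$. Its abelianization has rank one.

For $i=0,1$ define
\[
P_i=\big\la A;\varnothing\ \big|\ h_1,\ h_2,\ \rho_1,\ \rho_2,\ p^6\cdot s^ix^{-2}s^{-i}\big\ra .
\]

\begin{lemma}\label{group}
The relators $h_1,h_2,\rho_1,\rho_2$, together with any relation that makes $p^6$ conjugate to $x^2$, imply $p^6=x^2=1$. In particular, $P_0$ and $P_1$ both present $\pi=G*V*\la s\ra$.
\end{lemma}

\begin{proof}
From $x^4=1$ we get $p^{12}=1$. Then $h_1$ gives $q^6=1$, and $h_2$ gives $p^6=1$. Hence $x^2=1$.
\end{proof}

\begin{proposition}\label{simple}
The complexes of $P_0$ and $P_1$ are simple homotopy equivalent relative to their common 1-skeleton.
\end{proposition}

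\begin{proof}
We work with left $\Z\pi$-modules. Let $d:F(A)\to(\Z\pi)^A$ be the Fox derivative. Let $D$ be the free module with basis $\mathsf h_1,\mathsf h_2,\mathsf r_1,\mathsf r_2,\mathsf v,\mathsf w$, and let $\partial:D\to(\Z\pi)^A$ send these elements to
\[
d(h_1),\quad d(h_2),\quad d(\rho_1),\quad d(\rho_2),\quad d(p^6),\quad d(x^2).
\]
The module of 2-chains of the universal cover of $P_i$, with its boundary map and its cell basis, is the submodule $D_i\subset D$ with basis $\mathsf h_1,\mathsf h_2,\mathsf r_1,\mathsf r_2,\mathsf v-s^i\mathsf w$. It is the kernel of the functional $\psi_i:D\to\Z\pi$ with $\psi_i(\mathsf v)=s^i$ and $\psi_i(\mathsf w)=1$ that vanishes on the other basis elements.

\smallskip
\emph{A unimodular cycle.} In $\Z\pi$ set
\[
\alpha=1+q^2+q^4,\qquad\beta=1+q^3,\qquad f=3\alpha-4\beta .
\]
Using $q^2=p^4$, $q^3=tp^3t^{-1}$ and $p^6=1$, we find
\[
\alpha\,d(h_1)=2\,d(p^6)-d(q^6),\qquad\beta\,d(h_2)=t\,d(p^6)-d(q^6).
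\]
The element $d(q^6)$ is fixed by $q$, and $f$ is a polynomial in $q$ with augmentation $1$. So $f\,d(q^6)=d(q^6)$. It follows that
\[
\xi=\beta\,\mathsf h_2-f\alpha\,\mathsf h_1+(2f-t)\,\mathsf v
\]
satisfies $\partial\xi=0$.

Let $I$ be the right ideal generated by $\beta$, $f\alpha$ and $2f-t$. Since $\alpha^2=3\alpha$, it contains
\[
9\alpha=f\alpha+\beta\cdot4\alpha\qquad\text{and}\qquad 6\alpha-t=(2f-t)+8\beta .
\]
Hence it contains $3t=2\cdot9\alpha-3(6\alpha-t)$, and therefore $3$. It then contains $6\alpha$, and finally $t$. So $I=\Z\pi$. Consequently there is a functional $\varphi:D\to\Z\pi$ with $\varphi(\xi)=1$ that vanishes on $\mathsf r_1,\mathsf r_2,\mathsf w$.

\smallskip
\emph{The chain isomorphism.} Since $x^4$ is a consequence of $\rho_1$ and $\rho_2$, the element $d(x^4)=2\,d(x^2)$ is a combination of $d(\rho_1)$ and $d(\rho_2)$. So there is a cycle $\eta\in2\mathsf w+\Z\pi\,\mathsf r_1+\Z\pi\,\mathsf r_2$. The cycles $\xi_i=\xi-fs^i\eta$ satisfy
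\[
\varphi(\xi_i)=1,\qquad\psi_i(\xi_i)=(2f-t)s^i-2fs^i=-ts^i .
\]
Thus the cell basis of $D_i$, together with $\xi_i$, is a basis of $D$. It differs from the original basis by elementary operations and by the trivial unit $-ts^i$. Define endomorphisms of $D$ by
\[
T_i(z)=z+\big(\psi_i(z)(-ts^i)^{-1}-\varphi(z)\big)\,\xi_i,\qquad T(z)=z+\varphi(z)(\xi_0-\xi_1).
\]
Each has the form $z\mapsto z+\lambda(z)\zeta$ with $\lambda(\zeta)=0$ and $\partial\zeta=0$. Each is therefore an automorphism that preserves $\partial$ and has trivial class in $K_1(\Z\pi)$.

The map $T_i$ fixes $\xi_i$. It carries $D_i$ onto $\ker\varphi$, because $\varphi(T_iz)=\psi_i(z)(-ts^i)^{-1}$. The map $T$ fixes $\ker\varphi$ pointwise and sends $\xi_1$ to $\xi_0$. So $\Theta=T_0^{-1}TT_1$ sends $\xi_1$ to $\xi_0$ and restricts to an isomorphism $D_1\to D_0$. This restriction preserves $\partial$ and has trivial Whitehead torsion in the cell bases.

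\smallskip
By Lemma \ref{group}, the identity of the 1-skeleton extends to a map from the complex of $P_1$ to that of $P_0$. On each 2-cell its chain map differs from $\Theta$ by an element of $\ker(\partial|D_0)$, which is $\pi_2$ of the target. After altering the map by these elements, it induces $\Theta$. It is then a simple homotopy equivalence.
\end{proof}

\begin{definition}\label{K}
Let $Q$ be the presentation \eqref{marker} for this set $A$, with primes admissible for $P_0$ and $P_1$. For $i=0,1$, let $K_i$ be the complex of $\la P_i,Q\ra$.
\end{definition}

By Proposition \ref{simple}, $K_0$ and $K_1$ are simple homotopy equivalent. Some closing presentation such as $Q$ is needed here, because $|P_0|$ and $|P_1|$ differ only by the automorphism that conjugates $x$ and $y$ by $s$.

\section{Cutting a 2-deformation}\label{cut}

Call two finite families in a free group \emph{q-equivalent} if they are related by moves (q). We first put the stabilizations in a standard form. Lemmas of this kind are well known; compare \cite[Chapter I]{HMS93}.

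\begin{lemma}\label{stable}
Let $R$ and $R'$ have the same normal closure in $F(A)$, and suppose that $\la A;\varnothing\mid R\ra\sim\la A;\varnothing\mid R'\ra$. Then there is a finite set $E$ such that $R\sqcup E$ and $R'\sqcup E$ are q-equivalent in $F(A\sqcup E)$.
\end{lemma}

\begin{proof}
Give different names to all the internal generators introduced along a sequence of moves, and let $E$ be the set of them. To each presentation $\la A;B\mid S\ra$ in the sequence associate the family $S\sqcup(E\smallsetminus B)$. A move (q) changes this family by a move (q). A move (e) changes it by the automorphism $b\mapsto bw^{\pm1}$ of $F(A\sqcup E)$.

Automorphisms preserve q-equivalence. So $R'\sqcup E$ is q-equivalent to $R\sqcup\mu(E)$, where $\mu$ is a product of automorphisms $b\mapsto bg^{\pm1}$ with $b\in E$ and $g\in(A\sqcup E)\smallsetminus\{b\}$.

We claim that $\mu(E)$ is q-equivalent to a family $(bw_b)_{b\in E}$ with all $w_b\in F(A)$. Argue by induction on the number of factors of $\mu$. Applying $b\mapsto bg^{\pm1}$ to such a family changes only $bw_b$, which becomes $bg^{\pm1}w_b$. If $g\in A$, this has the required form. If $g\in E$, we use the member $gw_g$ to replace $g$ by $w_g^{-1}$. This proves the claim.

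Each $bw_b$ is a consequence of $R'\sqcup E$. Killing $E$ shows that $w_b$ is a consequence of $R'$, and hence of $R$. So moves (q) turn $R\sqcup(bw_b)_{b\in E}$ into $R\sqcup E$.
\end{proof}

Fix a finite set $E$. Let $\hat F\subset F(A\sqcup E)$ be the subgroup of words with exponent sum zero in $s$. For $r\in\hat F$ and $i\in\Z$, put $r_{(i)}=s^irs^{-i}$. The group $\hat F$ is free on the letters $g_{(i)}$ with $g\in(A\sqcup E)\smallsetminus\{s\}$, and we call $i$ the \emph{level} of $g_{(i)}$. The \emph{width} of $r\in\hat F$ is the largest absolute value of the level of a letter in its reduced form.

For $N\ge1$, let $F_N\subset\hat F$ be generated by the letters of levels $0,\dots,N$, with the five exceptions
\[
x_{(0)},\quad y_{(0)},\quad p_{(N)},\quad q_{(N)},\quad t_{(N)} .
\]

\begin{definition}
Let $R$ be a finite family in $\hat F$. Let $C\ge1$ exceed the widths of its members, and let $N>4C$. A \emph{$C$-truncation} of $R$ is a finite family in $F_N$ that consists of
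\begin{itemize}
\item[(i)] the elements $r_{(i)}$ with $r\in R$ and $C\le i\le N-C$;
\item[(ii)] some words in the letters of levels at most $2C$;
\item[(iii)] some words in the letters of levels at least $N-2C$.
\end{itemize}
\end{definition}

If $C\le C'<N/4$, a $C$-truncation of $R$ is also a $C'$-truncation of $R$.

\begin{lemma}\label{truncation}
Let $R$ and $R'$ be finite families in $\hat F$ that are q-equivalent in $F(A\sqcup E)$. For every $C$ there is $C'$ such that, for all $N>4C'$, every $C$-truncation of $R$ is q-equivalent in $F_N$ to a $C'$-truncation of $R'$.
\end{lemma}

\begin{proof}
It suffices to treat a single move, and we may take conjugations to be by a generator or its inverse. Choose $C'>C$ larger than the widths of the members of $R'$.

Suppose that the move is an inversion, a product, or a conjugation by $g^{\pm1}$ with $g\ne s$. Regard the given family as a $C'$-truncation of $R$, and perform the corresponding move at each level $i$ with $C'\le i\le N-C'$. In the last case the conjugator is $g_{(i)}^{\pm1}$, which lies in $F_N$.

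Suppose instead that $r$ is replaced by $r'=s^{\pm1}rs^{\mp1}$. Then $r'_{(i)}=r_{(i\pm1)}$, and the given family is already a $C'$-truncation of $R'$.
\end{proof}

\begin{proposition}\label{saving}
If $P_0\sim P_1$, then $\df\Gamma_j=1$ for some $j$.
\end{proposition}

\begin{proof}
Let $R_i$ be the family of relators of $P_i$. By Lemmas \ref{group} and \ref{stable}, there is a finite set $E$ such that $R_1\sqcup E$ and $R_0\sqcup E$ are q-equivalent. Both families lie in $\hat F$. Consider the following family $\mathcal W_N$ in $F_N$:
\begin{align*}
&(h_1)_{(i)},\quad(h_2)_{(i)},\quad p_{(i)}^6\,x_{(i+1)}^{-2} &&(0\le i<N),\\
&(\rho_1)_{(i)},\quad(\rho_2)_{(i)} &&(0<i\le N),\\
&e_{(i)} &&(e\in E,\ 0\le i\le N).
\end{align*}
For $N>8$ it is a $2$-truncation of $R_1\sqcup E$. It has $5N+(N+1)|E|$ members, and this is also the rank of $F_N$. By Lemma \ref{group}, it presents
\begin{equation}\label{chain}
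G_{(0)}*\dots*G_{(N-1)}*V_{(1)}*\dots*V_{(N)},
\end{equation}
where $G_{(i)}\cong G$ is generated by $p_{(i)},q_{(i)},t_{(i)}$, and $V_{(i)}\cong V$ is generated by $x_{(i)},y_{(i)}$.

By Lemma \ref{truncation}, there is $C$ such that, for $N=4C+1$, the family $\mathcal W_N$ is q-equivalent to a $C$-truncation $\mathcal W'$ of $R_0\sqcup E$. So $\mathcal W'$ is another balanced presentation of \eqref{chain} on the same generators.

The members of $R_0\sqcup E$ have width zero. Hence each member of $\mathcal W'$ involves either only letters of levels at most $2C$, or only letters of levels at least $2C+1$. Thus $\mathcal W'$ is the disjoint union of two presentations $\mathcal W^-$ and $\mathcal W^+$. Each of them presents the subgroup of \eqref{chain} generated by its own letters. These subgroups are, respectively,
\[
G^{*(2C+1)}*V^{*2C}=\Gamma_{2C}\qquad\text{and}\qquad G^{*2C}*V^{*(2C+1)} .
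\]

By Hopf's formula, the deficiency of a group is at most the rank of its first homology minus the minimal number of generators of its second homology. Since $H_1(G)$ has rank one and $H_2(V)=\Z/2$, we get
\[
\df\big(G^{*a}*V^{*b}\big)\le a-b .
\]
So $\mathcal W^+$ has more relators than generators. As $\mathcal W'$ is balanced, $\mathcal W^-$ has more generators than relators, and $\df\Gamma_{2C}\ge1$. The same inequality gives $\df\Gamma_{2C}\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The complexes $K_0$ and $K_1$ of Definition \ref{K} are simple homotopy equivalent. If they are 2-equivalent, then $\la P_0,Q\ra\sim\la P_1,Q\ra$. The proof of Theorem \ref{A} then gives $P_0\sim P_1$, and Proposition \ref{saving} applies.
\end{proof}

\end{document}
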